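\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\e}{\varepsilon}
\newcommand{\fl}{(-\Delta)^{\alpha}}
\newcommand{\hl}{(-\Delta)^{\frac{\alpha}{2}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Critical fractional Kirchhoff equations: a short proof]{Ground states for critical fractional Kirchhoff equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, under the original hypotheses, of the theorem of Liu, Squassina and Zhang on ground states for a fractional Kirchhoff equation with a potential and a critical nonlinearity. Dilating almost optimal mountain pass paths produces a Palais--Smale sequence that satisfies a one-sided Poho\v zaev inequality, and this inequality bounds the whole loss of compactness at once. The proof needs no family of perturbed problems, no splitting lemma and no profile decomposition.
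\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Overview}
Let $a,b>0$, $\alpha\in(0,1)$ and $N>2\alpha$. The subject of this note is the problem
\begin{equation}\label{K}\tag{K}
\Big(a+b\int_{\RN}|\hl u|^2dx\Big)\fl u+V(x)u=f(u)\quad\text{in }\RN,\qquad u\in H^\alpha(\RN),
\end{equation}
where $f$ grows at the rate given by the critical exponent $2^*_\alpha=2N/(N-2\alpha)$. A \emph{ground state} is a nontrivial weak solution whose energy is least among all nontrivial weak solutions.

Stationary fractional Kirchhoff problems go back to Fiscella and Valdinoci \cite{FV}. Liu, Squassina and Zhang \cite{LSZ} obtained ground states of \eqref{K} with neither an Ambrosetti--Rabinowitz condition nor a monotonicity condition on $f$. They follow a scheme used by Jeanjean and Tanaka \cite{JT2} for Schr\"odinger equations and by Li and Ye \cite{LY} for the local Kirchhoff equation. One replaces $f$ by $\lambda f$, finds bounded Palais--Smale sequences for almost every $\lambda$ by the monotonicity trick \cite{J99}, decomposes them into profiles, and finally lets $\lambda\to1$.

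As far as we know, this is still the standard route when $x\cdot\nabla V$ is only bounded from above. It is taken by Chen and Tang \cite{CT} for the local subcritical equation and by Matsuzawa \cite{M} for Kirchhoff--Choquard systems. Both papers also minimize directly on a manifold of Poho\v zaev type, but under a stronger hypothesis on $V$. A perturbative approach to the fractional critical problem, for small $b$, is due to Jin and Liu \cite{JL}. Our purpose is to prove the results of \cite{LSZ} in full by a direct argument.

\subsection{Main results}
The hypotheses are those of \cite{LSZ}. Let $S_\alpha$ be the best constant in the Sobolev inequality $S_\alpha\|u\|_{2^*_\alpha}^2\le\|\hl u\|_2^2$.

\subsubsection{Assumptions on $V$} The potential is subject to three conditions.
\begin{itemize}
\item[(V$_1$)] $V\in C^1(\RN,\R)$, and $W(x):=\max\{x\cdot\nabla V(x),0\}$ satisfies $\|W\|_{N/(2\alpha)}<2a\alpha S_\alpha$.
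\item[(V$_2$)] $V$ has a finite limit $V_\infty$ at infinity, and $V\le V_\infty$ in $\RN$.
\item[(V$_3$)] For some $\omega>0$ and all $u\in H^\alpha(\RN)$, $\int_{\RN}\big(a|\hl u|^2+Vu^2\big)dx\ge\omega\|u\|_2^2$.
\end{itemize}

\subsubsection{Assumptions on $f$} The nonlinearity vanishes on $(-\infty,0]$ and has the following properties.
\begin{itemize}
\item[(f$_1$)] $f\in C^1(\R^+,\R)$, and $f(t)/t\to0$ as $t\to0$.
\item[(f$_2$)] $f(t)/t^{2^*_\alpha-1}\to1$ as $t\to\infty$.
\item[(f$_3$)] $f(t)\ge t^{2^*_\alpha-1}+Dt^{q-1}$ on $[0,\infty)$, for some $D>0$ and $q\in(2,2^*_\alpha)$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{LSZ}}]\label{T1}
Let $N=2$ and $\alpha\in(\frac12,1)$, or $N=3$ and $\alpha\in(\frac34,1)$. Under {\rm(V$_1$)--(V$_3$)} and {\rm(f$_1$)--(f$_3$)}, problem \eqref{K} has a positive ground state in each of the following cases:
\begin{itemize}
\item[\rm(i)] $q\in(2,2^*_\alpha)$ and $D\ge D_1$, for a suitable $D_1=D_1(N,\alpha,q,V_\infty)>0$;
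\item[\rm(ii)] $q\in(\frac{4\alpha}{N-2\alpha},2^*_\alpha)$ and $D>0$ is arbitrary.
\end{itemize}
\end{theorem}

A few more lines give the second result of that paper.

\begin{theorem}[{\cite[Theorem 1.2]{LSZ}}]\label{T2}
If in addition $V$ is a nondecreasing function of $|x|$, then \eqref{K} has a positive radial solution whose energy is the mountain pass level \eqref{c}, taken over all paths in $H^\alpha(\RN)$.
\end{theorem}

The proofs below use only the continuity of $f$, not its differentiability, and they allow equality in (V$_1$).

\subsection{Main difficulties}
There are two obstacles. Palais--Smale sequences of the energy $I$ are not known to be bounded. Bounded ones may lose compactness by concentration or by translation, and then the Kirchhoff coefficient does not pass to the limit. We deal with both through one inequality,
\begin{equation}\label{idea}
E(u_n)\le I(u_n)+o(1).
\end{equation}
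Here $E$, defined in \eqref{E}, is obtained from $I$ by eliminating the nonlinearity with the Poho\v zaev identity and replacing $x\cdot\nabla V$ by $W$. Solutions satisfy \eqref{idea}, and a slight dilation of almost optimal paths gives a mountain pass sequence that satisfies it too. Boundedness follows immediately.

The main observation is that $E$ does not contain $f$ and that its potential term is weakly continuous. So \eqref{idea} bounds the total defect $\ell=\lim\|\hl(u_n-u)\|_2^2$, where $u$ is the weak limit, without any splitting of $I$. Concentration would violate this bound. A single profile at infinity would already attain it, and would then itself solve \eqref{K}. There is nothing to iterate, and the limit problem need not be solved beforehand.

Several ingredients are borrowed. Scaling was used to add Poho\v zaev information to Palais--Smale sequences by Jeanjean \cite{J97} and Hirata, Ikoma and Tanaka \cite{HIT}; see Ikoma \cite{I} for a fractional operator. That method differentiates in the scaling parameter, which calls for control of $|x\cdot\nabla V|$. Lemma~\ref{PS} is a one-sided substitute, which estimates a difference quotient at the top of a path, as Struwe does in \cite{St}. The dilation path of Lemma~\ref{path} comes from \cite{JT1,JT2}, and freezing the Kirchhoff coefficient from \cite{LY,LSZ}. Relatives of Lemma~\ref{dil} and of our use of $E$ appear, for minimization on the Poho\v zaev manifold, in \cite[Section 2]{CT}. The energy threshold is the one in \cite{LSZ}, modelled on Brezis and Nirenberg \cite{BN}. To get below it we truncate the Sobolev extremal in its range, in the spirit of \cite{MPSY}.

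Section~\ref{S2} fixes the notation and states the standard facts we quote. Section~\ref{S3} constructs the Palais--Smale sequence. Section~\ref{S4} contains the energy estimate and the Poho\v zaev identity, and Section~\ref{S5} the compactness argument. The theorems are deduced in Section~\ref{S6}.

\section{Variational setting}\label{S2}

The hypotheses of Theorem~\ref{T1} are in force from now on. We write $p=2^*_\alpha$, $S=S_\alpha$ and $H=H^\alpha(\RN)$, and integrals are over $\RN$ unless otherwise indicated. The restrictions on $N$ and $\alpha$ give $1<2\alpha<N<4\alpha$, so that $p>4$. Put
\[
A(u,v):=\int\hl u\,\hl v=C_{N,\alpha}\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2\alpha}}\,dx\,dy,
\]
and $A(u):=A(u,u)$. The dilations $T_tu:=u(\cdot/t)$ satisfy $A(T_tu)=t^{N-2\alpha}A(u)$ and $\|T_tu\|_2^2=t^N\|u\|_2^2$. With $T_0u:=0$, the map $t\mapsto T_tu$ is continuous from $[0,\infty)$ to $H$.

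Since $V$ is bounded, (V$_3$) shows that $\|u\|^2:=aA(u)+\int Vu^2$ defines an equivalent norm on $H$. Applying (V$_2$) and (V$_3$) to $T_tu$ with $t\to\infty$ gives $V_\infty\ge\omega>0$. With $F(t):=\int_0^tf$, the weak solutions of \eqref{K} are the critical points of the $C^1$ functional
\[
I(u):=\frac12\|u\|^2+\frac b4A(u)^2-\int F(u).
\]
By (f$_1$)--(f$_3$), for every $\e>0$,
\begin{equation}\label{growth}
0\le f(t)\le\e|t|+C_\e|t|^{q-1}+(1+\e)|t|^{p-1}.
\end{equation}
The Young and Sobolev inequalities then give
\begin{equation}\label{lower}
I(u)\ge\tfrac14\|u\|^2-CA(u)^{p/2},\qquad I'(u)u\ge\tfrac12\|u\|^2-CA(u)^{p/2}.
\end{equation}
Also, $I(tu)\to-\infty$ as $t\to\infty$ if $0\le u\ne0$, by (f$_3$) and $p>4$. Hence the mountain pass level
\begin{equation}\label{c}
c:=\inf_{\gamma\in\Gamma}\max_{[0,1]}I\circ\gamma,\qquad
\Gamma:=\{\gamma\in C([0,1],H):\gamma(0)=0,\ I(\gamma(1))<0\},
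\end{equation}
is finite and positive. Next, define
\begin{equation}\label{E}
g(s):=\Big(\frac12-\frac1p\Big)as+\Big(\frac14-\frac1p\Big)bs^2,\qquad
E(u):=g(A(u))-\frac1{2N}\int Wu^2.
\end{equation}
On $[0,\infty)$ the function $g$ is strictly increasing and $g(s+s')\ge g(s)+g(s')$. By (V$_1$) we have $\int Wu^2\le\|W\|_{N/(2\alpha)}\|u\|_p^2\le2a\alpha A(u)$. Since $\frac12-\frac1p=\frac\alpha N$, it follows that
\begin{equation}\label{coer}
E(u)\ge\Big(\frac14-\frac1p\Big)bA(u)^2\ge0.
\end{equation}
We call a sequence $\{u_n\}\subset H$ \emph{admissible at level $d$} if
\[
I(u_n)\to d,\qquad I'(u_n)\to0,\qquad\limsup_{n\to\infty}E(u_n)\le d.
\]

Besides the Sobolev and Rellich embeddings, the proof of Theorem~\ref{T1} quotes the following general facts.

\begin{itemize}
\item[(Q1)] \emph{Deformation lemma} \cite[Lemma 2.3]{W}. Let $Z\subset H$ and $\e>0$. Suppose that $\|I'(u)\|\ge8\sqrt\e$ whenever $|I(u)-c|\le2\e$ and $\dist(u,Z)\le2\sqrt\e$. Then there is a continuous $\eta:H\to H$ such that $I\circ\eta\le I$, $\eta(u)=u$ if $|I(u)-c|>2\e$, and $I\circ\eta\le c-\e$ on $Z\cap\{I\le c+\e\}$.

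\item[(Q2)] \emph{Sobolev extremal} \cite{L,CoT}. The function $z(x)=(1+|x|^2)^{-(N-2\alpha)/2}$ satisfies $A(z)=S\|z\|_p^2$.

\item[(Q3)] \emph{Positivity} \cite[Section 3]{FQT}. For $\lambda>0$, the operator $(\fl+\lambda)^{-1}$ is convolution with a strictly positive kernel.

\item[(Q4)] \emph{Integration by parts} \cite[Lemma 2.1]{DFW}. For $u\in C_c^\infty(\RN)$ and $X\in C^\infty_c(\RN,\RN)$,
\[
-2\int(X\cdot\nabla u)\,\fl u=C_{N,\alpha}\iint\frac{(u(x)-u(y))^2}{|x-y|^{N+2\alpha}}K_X(x,y)\,dx\,dy,
\]
where $K_X(x,y)=\dv X(x)+\dv X(y)-(N+2\alpha)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}$. (Both sides are the derivative of $A(u\circ(\mathrm{id}+\tau X)^{-1})$ at $\tau=0$.)

\item[(Q5)] \emph{Lions' lemma} \cite[Lemma 2.2]{FQT}. If $\{v_n\}$ is bounded in $H$ and $\sup_y\int_{B_1(y)}v_n^2\to0$, then $\|v_n\|_r\to0$ for $2<r<p$.
\end{itemize}

\section{The dilated paths}\label{S3}

The functional $E$ bounds from below the rate at which $t^{-N}I(T_tu)$ decreases.

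\begin{lemma}[Dilation inequality]\label{dil}
For $u\in H$ and $t\ge1$,
\[
I(u)-t^{-N}I(T_tu)\ge\int_1^tE(T_su)\,Ns^{-N-1}ds\ge0.
\]
\end{lemma}

\begin{proof}
We have
\[
s^{-N}I(T_su)=\frac a2s^{-2\alpha}A(u)+\frac b4s^{N-4\alpha}A(u)^2+\frac12\int V(sx)u^2-\int F(u).
\]
The sum of the first two terms has derivative $-Ns^{-N-1}g(A(T_su))$. For the third term, $V(tx)-V(x)\le\int_1^tW(sx)\,\frac{ds}s$ and $\int W(sx)u^2=s^{-N}\int W(T_su)^2$. This proves the first inequality, and the second follows from \eqref{coer}.
\end{proof}

\begin{lemma}[An admissible sequence]\label{PS}
Let $1<t_n\to1$ and $\delta_n:=1-t_n^{-N}$, and choose $\gamma_n\in\Gamma$ with $\max I\circ\gamma_n\le c+\delta_n^2$. Then there is an admissible sequence $\{u_n\}$ at level $c$ such that $\dist(u_n,T_{t_n}\gamma_n([0,1]))\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{dil}, the path $\tilde\gamma_n:=T_{t_n}\gamma_n$ belongs to $\Gamma$ and
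\[
\max I\circ\tilde\gamma_n\le t_n^N(c+\delta_n^2)=:c+\e_n,\qquad 0<\e_n\to0.
\]
Let $Z_n$ be the set of points of $\tilde\gamma_n$ at which $I\ge c$. Once $2\e_n<c$, the hypothesis of (Q1) must fail for $Z_n$ and $\e_n$. Otherwise $\eta\circ\tilde\gamma_n$ would be a path in $\Gamma$ along which $I<c$. So there are $u_n\in H$ and points $v_n$ of $\gamma_n$ with
\[
I(u_n)\to c,\qquad I'(u_n)\to0,\qquad\|u_n-T_{t_n}v_n\|\to0,\qquad I(T_{t_n}v_n)\ge c.
\]
By Lemma~\ref{dil} again,
\[
\int_1^{t_n}E(T_sv_n)\,Ns^{-N-1}ds\le c+\delta_n^2-(1-\delta_n)c=\delta_n(c+\delta_n).
\]
The weight $Ns^{-N-1}$ has integral $\delta_n$ over $[1,t_n]$. Hence, for some $s_n\in[1,t_n]$, the function $w_n:=T_{s_n}v_n$ satisfies $E(w_n)\le c+\delta_n$. By \eqref{coer}, $A(w_n)$ and $\|w_n\|_p$ are bounded. With $\tau_n:=t_n/s_n\to1$ we have $T_{t_n}v_n=T_{\tau_n}w_n$ and
\[
E(T_{\tau_n}w_n)-E(w_n)=g(\tau_n^{N-2\alpha}A(w_n))-g(A(w_n))-\frac1{2N}\int\big(\tau_n^NW(\tau_nx)-W(x)\big)w_n^2.
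\]
This tends to $0$, because $\tau_n^NW(\tau_n\cdot)\to W$ in $L^{N/(2\alpha)}$. Finally, $E(u_n)-E(T_{\tau_n}w_n)\to0$ by the H\"older and Sobolev inequalities. Thus $\limsup E(u_n)\le c$.
\end{proof}

\section{Upper estimate of $c$ and the limit problem}\label{S4}

\subsection{An energy estimate}
Set
\[
G(v):=\int\Big(F(v)-\frac{V_\infty}2v^2\Big),\qquad\Lambda(s):=(a+bs)s^{1-p/2}.
\]
Since $p>4$, $\Lambda$ is a decreasing bijection of $(0,\infty)$ onto itself. We may therefore define $\sigma_*>0$, and $\sigma(v)>0$ whenever $G(v)>0$, by
\[
\Lambda(\sigma_*)=S^{-p/2},\qquad\Lambda(\sigma(v))=\frac{p\,G(v)}{A(v)^{p/2}}.
\]

\begin{lemma}[The dilation path]\label{path}
If $G(v)>0$, then $c\le g(\sigma(v))$. If equality holds and $\sigma(v)=A(v)$, then $Vv=V_\infty v$ and $I(v)=c$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(v)$ and $h(s):=\frac a2s+\frac b4s^2-\frac1p\Lambda(\sigma)s^{p/2}$. Both $G(T_tv)$ and $A(T_tv)^{p/2}$ are proportional to $t^N$, so
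\[
I(T_tv)=h(A(T_tv))-\frac12\int(V_\infty-V)(T_tv)^2\le h(A(T_tv)).
\]
Since $h'(s)=\frac12s^{p/2-1}(\Lambda(s)-\Lambda(\sigma))$, the only maximum point of $h$ is $\sigma$, and $h(\sigma)=g(\sigma)$. Moreover $h(s)\to-\infty$ as $s\to\infty$, so a long enough piece of the curve $t\mapsto T_tv$, reparametrized, lies in $\Gamma$. Hence $c\le I(T_tv)\le g(\sigma)$ for some $t>0$. If $c=g(\sigma)$, then $A(T_tv)=\sigma$ and $(V_\infty-V)T_tv=0$. If also $\sigma=A(v)$, then $t=1$.
\end{proof}

\begin{lemma}[Energy estimate]\label{level}
In both cases of Theorem~\ref{T1}, $c<g(\sigma_*)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{path}, it suffices to find $v\in H$ with $pG(v)>S^{-p/2}A(v)^{p/2}$. With $z$ as in (Q2) and $\mu\ge2$, take
\[
v:=\mu\,(z-\mu^{-2})^+.
\]
Truncation does not increase the double integral defining $A$, so $S^{-p/2}A(v)^{p/2}\le\mu^p\|z\|_p^p$. By convexity, $v^p\ge\mu^pz^p-p\mu^{p-2}z^{p-1}$, and $z^{p-1}$ is integrable. Since $v\le\mu|x|^{2\alpha-N}$, and $v=0$ for $|x|\ge R:=\mu^{2/(N-2\alpha)}$, we have $\|v\|_2^2\le C\mu^2R^{4\alpha-N}=C\mu^{p-2}$. Finally, $v\ge\mu(z-\frac14)^+$. Therefore (f$_3$) gives
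\[
pG(v)-S^{-p/2}A(v)^{p/2}\ge C_1D\mu^q-C_2(1+V_\infty)\mu^{p-2},
\]
where $C_1,C_2>0$ depend only on $N,\alpha,q$. In case (i), take $\mu=2$ and choose $D_1$ so that the right side is positive for $D\ge D_1$. In case (ii), $q>\frac{4\alpha}{N-2\alpha}=p-2$, and it is positive for large $\mu$.
\end{proof}

\subsection{The limit problem}
The next lemma covers both \eqref{K} and the limit problem with frozen coefficient. It is of a known type, but we prove it because $x\cdot\nabla V$ is controlled on one side only. We use one step of the Brezis--Kato iteration \cite{BK}, and then cut off the field $x$ as in \cite{A,CGT}.

\begin{lemma}[Positivity and Poho\v zaev identity]\label{poho}
Let $m\ge a$, let $U$ be $V$ or the constant $V_\infty$, and let $u\in H\setminus\{0\}$ be a weak solution of $m\fl u+Uu=f(u)$. Then $u>0$, and
\begin{itemize}
\item[\rm(a)] if $U=V_\infty$, then $pG(u)=mA(u)$;
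\item[\rm(b)] if $U=V$ and $m=a+bA(u)$, so that $u$ is a critical point of $I$, then $E(u)\le I(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
Test the equation with $u^-=\min\{u,0\}$. Since $A(u,u^-)\ge A(u^-)$, $m\ge a$ and $U\ge V$, we get $\|u^-\|^2\le0$. So $u\ge0$.

For $L>0$ let $\varphi=u\min\{u,L\}^{p-2}$ and $\psi=u\min\{u,L\}^{(p-2)/2}$. They belong to $H$, and $u\varphi=\psi^2\le u^p$. As functions of $u$ they satisfy $(\psi')^2\le\frac{p^2}4\varphi'$, so the Cauchy--Schwarz inequality on the interval between $u(x)$ and $u(y)$ gives $A(\psi)\le\frac{p^2}4A(u,\varphi)$. Testing with $\varphi$, we obtain for every $M>0$
\[
\|\psi\|_p^2\le C\int(1+u^{p-2})\psi^2\le C(1+M^{p-2})\|u\|_p^p+C\Big(\int_{\{u>M\}}u^p\Big)^{1-2/p}\|\psi\|_p^2,
\]
with $C$ independent of $L$ and $M$. Fix $M$ so large that the last term can be absorbed, and let $L\to\infty$. Then $u\in L^{p^2/2}$. As $2\le2(p-1)\le p^2/2$, we get $f(u)\in L^2$, and hence $u\in H^{2\alpha}\subset H^1\cap L^\infty\cap C^0$. The function $(m\fl+V_\infty)u=f(u)+(V_\infty-U)u$ is nonnegative and nonzero, so $u>0$ by (Q3).

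Since $2\alpha>1$, both sides of (Q4) are continuous on $H^{2\alpha}$, so (Q4) holds for $u$. Take $X(x)=\chi(x/R)x$, where $\chi\in C_c^\infty(\RN)$, $0\le\chi\le1$ and $\chi=1$ near $0$. Multiplying the equation by $X\cdot\nabla u\in L^2$ gives
\[
m\int(X\cdot\nabla u)\,\fl u+\int\Big(F(u)-\frac U2u^2\Big)\dv X=\frac12\int(X\cdot\nabla U)u^2.
\]
As $R\to\infty$, the derivative of $X$ stays uniformly bounded, while $\dv X\to N$ and $K_X\to N-2\alpha=2N/p$ pointwise. By dominated convergence,
\[
\int\Big(F(u)-\frac U2u^2\Big)-\frac mpA(u)=\frac1{2N}\lim_{R\to\infty}\int\chi(x/R)\,(x\cdot\nabla U)\,u^2.
\]
In case (a) the right side vanishes. In case (b) the left side equals $g(A(u))-I(u)$, and the right side is at most $\frac1{2N}\int Wu^2$.
\end{proof}

\section{Behaviour of Palais--Smale sequences}\label{S5}

\begin{proposition}[Compactness]\label{comp}
Let $\{u_n\}$ be admissible at a level $d\le c$. Then $\{u_n\}$ is bounded and, along a subsequence, one of the following holds:
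\begin{itemize}
\item[\rm(1)] $u_n$ converges in $H$;
\item[\rm(2)] $d=c$, and there are points $y_n$ with $|y_n|\to\infty$ such that $u_n(\cdot+y_n)$ converges weakly to a critical point $w$ of $I$ with $I(w)=c$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{coer}, $A(u_n)$ is bounded, and by \eqref{lower} so is $\|u_n\|$. Passing to a subsequence, we have
\[
v_n:=u_n-u\rightharpoonup0\ \text{ in }H,\qquad A(v_n)\to\ell,\qquad A(u_n)\to B:=A(u)+\ell
\]
for some $u\in H$ and $\ell\ge0$. Since $v_n$ is bounded in $L^p$ and tends to $0$ in $L^2_{\rm loc}$, we also have $|v_n|\rightharpoonup0$ in $L^p$ and $u_n^2\rightharpoonup u^2$ in $L^{p/2}$. As $W$ lies in the dual of $L^{p/2}$,
\begin{equation}\label{defect}
g(\ell)\le g(\ell)+E(u)\le g(B)-\frac1{2N}\int Wu^2=\lim_{n\to\infty}E(u_n)\le d\le c.
\end{equation}
In particular, $\ell<\sigma_*$ by Lemma~\ref{level}.

\smallskip
\noindent\textbf{Case 1:} $\|v_n\|_q\to0$. We have $I'(u_n)v_n\to0$, and $\int(V_\infty-V)v_n^2\to0$ by (V$_2$). Hence
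\[
(a+bB)\ell+V_\infty\|v_n\|_2^2=\int f(u_n)v_n+o(1).
\]
By \eqref{growth} and the inequality $|u_n|^{p-1}\le(1+\e)|v_n|^{p-1}+C_\e|u|^{p-1}$,
\[
\int f(u_n)v_n\le C\e+C_\e\|v_n\|_q+C_\e\int|u|^{p-1}|v_n|+(1+\e)^2S^{-p/2}A(v_n)^{p/2}.
\]
The two middle terms tend to $0$. Letting $n\to\infty$ and then $\e\to0$, and using $B\ge\ell$, we find
\[
(a+b\ell)\ell+V_\infty\limsup_{n\to\infty}\|v_n\|_2^2\le S^{-p/2}\ell^{p/2}.
\]
If $\ell>0$, this gives $\Lambda(\ell)\le\Lambda(\sigma_*)$, contradicting $\ell<\sigma_*$. So $\ell=0$, and then $\|v_n\|_2\to0$ as well. Thus (1) holds.

\smallskip
\noindent\textbf{Case 2:} $\|v_n\|_q\not\to0$. By (Q5), along a subsequence $v_n(\cdot+y_n)\rightharpoonup w\ne0$ for some points $y_n$, and $A(w)\le\ell\le B$. Since $v_n\to0$ in $L^2_{\rm loc}$, we have $|y_n|\to\infty$. Therefore $u_n(\cdot+y_n)\to w$ weakly in $H$ and strongly in $L^{p-1}_{\rm loc}$. Passing to the limit in $I'(u_n)\varphi(\cdot-y_n)$ for $\varphi\in C_c^\infty(\RN)$, we see that
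\begin{equation}\label{frozen}
(a+bB)\fl w+V_\infty w=f(w).
\end{equation}
By Lemma~\ref{poho}(a), $G(w)>0$ and
\begin{equation}\label{Lw}
\Lambda(\sigma(w))=(a+bB)A(w)^{1-p/2}\ge\Lambda(A(w)).
\end{equation}
So $\sigma(w)\le A(w)$. Now Lemma~\ref{path} and \eqref{defect} give
\[
c\le g(\sigma(w))\le g(A(w))\le g(\ell)\le d\le c,
\]
and equality holds throughout. Hence $d=c$ and $\sigma(w)=A(w)$. Then $B=A(w)$ by \eqref{Lw}, while $Vw=V_\infty w$ and $I(w)=c$ by Lemma~\ref{path}. Equation \eqref{frozen} now says that $I'(w)=0$. Thus (2) holds.
\end{proof}

\section{Proof of the main results}\label{S6}

\subsection{Proof of Theorem \ref{T1}}
Apply Proposition~\ref{comp} to the sequence of Lemma~\ref{PS}. Either alternative provides a critical point of $I$ at the level $c>0$. By Lemma~\ref{poho}(b) and \eqref{coer}, it follows that
\[
\nu:=\inf\{I(u):u\in H\setminus\{0\},\ I'(u)=0\}\in[0,c].
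\]
If $\nu=c$, the critical point just found is a ground state. If $\nu<c$, take nontrivial critical points $u_n$ with $I(u_n)\to\nu$. They form an admissible sequence at level $\nu$ by Lemma~\ref{poho}(b), so a subsequence converges in $H$ by Proposition~\ref{comp}. The second inequality in \eqref{lower} keeps $\|u_n\|$ away from $0$, so the limit is a ground state. In both cases it is positive by Lemma~\ref{poho}. \qed

\subsection{Proof of Theorem \ref{T2}}
Let $u^*$ be the symmetric decreasing rearrangement of $|u|$. Almgren and Lieb \cite[Section 9]{AL} proved that, for $0<\alpha<1$, the map $u\mapsto u^*$ is continuous on $H$ and $A(u^*)\le A(u)$. Moreover $G(u^*)=G(|u|)\ge G(u)$. Since $V_\infty-V$ is nonnegative, radial and nonincreasing, the Hardy--Littlewood inequality gives $\int(V_\infty-V)(u^*)^2\ge\int(V_\infty-V)u^2$. Hence $I(u^*)\le I(u)$.

We may therefore replace the paths $\gamma_n$ of Lemma~\ref{PS} by their rearrangements, a device also used in \cite{T}. The admissible sequence then satisfies $\|u_n-r_n\|\to0$ for some $r_n=r_n^*$. These functions are bounded in $L^2$, so $0\le r_n(x)\le C|x|^{-N/2}$. Consequently $u_n(\cdot+y_n)\rightharpoonup0$ whenever $|y_n|\to\infty$, which rules out alternative (2) of Proposition~\ref{comp}. So a subsequence converges to a radial critical point at level $c$, which is positive by Lemma~\ref{poho}. \qed

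\end{document}
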